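\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\artanh}{artanh}

\title{Lossless Persuasion in District-based Elections\\ and the Optimal Exponent of Public Signaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a sender who discloses information to rational voters in order to win a two-candidate election held in districts.
The known approximation schemes for public and semi-public signaling, due to Castiglioni and Gatti, make three concessions.
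They relax the incentives by $\eps$, the majorities by a factor $1-\delta$, and the probability of victory by a factor $1-\eta$.
We show that the third concession is unnecessary.
With $|\Theta|$ states of nature, the full optimal probability of victory is attained in time $|\Theta|^{O(\log(1/\delta)/\eps^2+1/\eps)}$ times a polynomial.
The same technique sharpens their general theorem on comparatively $\beta$-stable utilities, and for that problem we determine the optimal exponent of $|\Theta|$, including its leading constant.
As $\eta/\beta\to0$, it is asymptotic to $\ln(\beta/\eta)/I(\eps)$, where $I(\eps)\approx\eps^2/2$ is the large-deviation rate of a fair coin.
The lower bound counts queries to the sender's utility and is unconditional.
For explicitly given elections, we show that the Satisfiability Hypothesis rules out any power saving in our exponent.
\end{abstract}

\section{Introduction}

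A campaign often knows more about its candidate than the voters do, and it can choose what to disclose.
Bayesian persuasion \citep{KG11} models this choice.
A \emph{sender} commits to a rule that maps a hidden state of nature to signals, and the \emph{receivers} update their beliefs and act.
In a large election the sender can hardly address each voter separately.
Signals are then \emph{public}, when everybody sees the same one, or \emph{semi-public}, when there is one for each district.

Optimal public signaling under majority voting is $\mathsf{NP}$-hard to approximate within any factor \citep{CCG20a}.
\citet{CG21} obtain polynomial-time algorithms by relaxing the problem.
Their general result (Theorem~2 there) concerns a utility $g$ that is \emph{$\beta$-stable compared with} a utility $h$.
It returns an $\eps$-persuasive public scheme whose value for $g$ is at least $1-\eta$ times the optimum for $h$.
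The algorithm enumerates up to $|\Theta|^q$ posteriors, where
\[
q=\frac{32}{\eps^2}\ln\frac{4\max\{1,\beta\}}{\eta}.
\]
Their results on district-based elections (Corollary~1 and Theorem~3 there) lose the same factor $1-\eta$, and their exponent also diverges as $\eta\to0$.
We ask two questions: \emph{must the sender give up any probability of victory, and what is the best possible exponent?}

\paragraph{Original Contributions}
First, we prove that both results on elections hold with $\eta=0$.
The exponent is at most $2\ln(1/\delta)/\eps^2+8/\eps+1$ for semi-public signaling (Theorem~\ref{th:semi}), and the same with $\delta^2$ in place of $\delta$ for public signaling (Corollary~\ref{cor:public}).
The tool is a property that we call \emph{$\alpha$-dominance}.
It allows state-dependent utilities, it covers comparative stability with $\alpha=\eta/\beta$, and it permits public signaling with no loss in value (Theorem~\ref{th:general}).

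Second, we prove that the resulting exponent is asymptotically optimal for the general problem of \citet{CG21}.
Let
\[
I(\eps)=\tfrac{1+\eps}{2}\ln(1+\eps)+\tfrac{1-\eps}{2}\ln(1-\eps)\in[\eps^2/2,\,\eps^2],
\]
let $\overline\Phi$ be the upper tail of the standard normal distribution, and define $z_\alpha$ by $\overline\Phi(z_\alpha)=\alpha$.
With $\alpha=\eta/\beta$, the optimal exponent of $|\Theta|$ in the number of queries to the sender's utility is (Corollary~\ref{cor:exponent})
\begin{equation}\label{eq:exponent}
\begin{cases}
(1+o(1))\,\ln(1/\alpha)/I(\eps) & \text{as $\alpha\to0$, uniformly for $\eps$ bounded away from $1$},\\
(1+o(1))\,z_\alpha^2/\eps^2 & \text{as $\eps\to0$, for fixed $\alpha\in(0,1/2)$},\\
\text{of order }1/\eps & \text{as $\eps\to0$, for fixed $\alpha\in[1/2,1)$}.
\end{cases}
\end{equation}
The lower bounds hold for randomized algorithms with unlimited computing time.
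In particular, the loss $\eta$ that disappears in elections cannot be removed for general comparatively stable utilities.

Third, we consider elections given explicitly, to which query lower bounds do not apply.
Here our lower bound is conditional and less precise.
With $t=\ln(1/\delta)/\eps^2$ as part of the input, the Satisfiability Hypothesis excludes an exponent $t^{1-\Omega(1)}$, even with a single district (Theorem~\ref{th:sh}).

\paragraph{Related Works}
Persuasion of voters is studied by \citet{AC16}, and the model without externalities that we use is that of \citet{AB19}.
\citet{Cheng15} introduce the algorithmic approach followed here.
They split each posterior into empirical distributions of independent samples and solve a linear program over those distributions.
\citet{Xu20} obtains a multiplicative guarantee with exponent $2\ln(2\beta/\eta)/\eps^2$ for a single stable, state-independent utility.
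\citet{CCG20b} treat arbitrary utilities in quasi-polynomial time, and \citet{CG21}, the closest work to ours, add comparative stability and districts.
All these guarantees lose part of the optimal value.
We keep their linear program and analyze it through its dual, a viewpoint also used by \citet{BCKS16}.
In place of independent samples from the posterior we use stratified samples shifted by one stratum.
The shift is the one used in linear grouping for bin packing \citep{FL81}.

On the negative side, \citet{CCG20b} give a quasi-polynomial lower bound for unrelaxed voting.
For the related problem of learning halfspaces with margin $\eps$, \citet{DKM20} show that an exponent of order $1/\eps^2$ is needed.
These results assume the Exponential Time Hypothesis or its gap version, and recent preprints report that this hypothesis is false \citep[see][]{MIT26}.
We therefore do not use it.
Our query lower bound hides a random partition in the objective, as is common in submodular optimization \citep{FMV11}, and it counts large Fourier coefficients as in statistical-query lower bounds \citep{Blum94}.
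Our reduction for elections shares with \citet{DKM20} the use of sums of random signs to gain the factor $1/\eps^2$.

\section{Problem Formulation}

We follow the model of \citet{CG21}.

\paragraph{District-based Elections}
The voters $R$ are partitioned into districts $R^d$, $d\in D$.
A profile $\cv\in\{c_0,c_1\}^R$ lists their votes, and the sender supports $c_0$.
Let $K_d=\lceil|R^d|/2\rceil$ and $K_D=\lceil|D|/2\rceil$, and let $\delta\in(0,1)$.
We use the following $\{0,1\}$-valued functions.
\begin{itemize}
\item $W^d(\cv)=1$ if at least $K_d$ voters of $R^d$ choose $c_0$, and $W^d_\delta(\cv)=1$ if at least $(1-\delta)K_d$ do.
\item $\W(\cv)=1$ if $\sum_dW^d(\cv)\ge K_D$.
\item $\W_\delta(\cv)=1$ if $\sum_dW^d_\delta(\cv)\ge K_D$.
\item $\W_{\delta\delta}(\cv)=1$ if $\sum_dW^d_\delta(\cv)\ge(1-\delta)K_D$.
\end{itemize}

\paragraph{Bayesian Persuasion Framework}
A state $\theta$ is drawn from a prior $\mu$ with full support on a finite set $\Theta$.
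Receiver $r$ gains $u_r(\theta)\in[-1,1]$ by choosing $c_0$ instead of $c_1$.
For a posterior $p\in\Delta_\Theta$ we write $u_r(p)=\sum_\theta p_\theta u_r(\theta)$.
The set $B_\eps(p)$ of $\eps$-best responses consists of the profiles in which every receiver choosing $c_0$ has $u_r(p)\ge-\eps$ and every receiver choosing $c_1$ has $u_r(p)\le\eps$.

A \emph{public scheme} $\phi$ is a finitely supported distribution on pairs $(p,\cv)$, a posterior and a recommendation, with $\E p=\mu$.
In state $\theta$, the sender announces $(p,\cv)$ with probability $\phi(p,\cv)p_\theta/\mu_\theta$.
The scheme is \emph{$\eps$-persuasive} if $\cv\in B_\eps(p)$ on its support, and \emph{persuasive} if this holds with $\eps=0$.
Thus the slack is measured conditionally on each signal, as in Definition~4 of \citet{CG21}.
A \emph{semi-public scheme} runs one public scheme in each district.
The signals may be correlated arbitrarily given the state, and each district sees only its own.
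It is $\eps$-persuasive if all of its district schemes are.

A utility for the sender is a family $f=(f_\theta)_{\theta\in\Theta}$ of functions from profiles to $[0,1]$.
We write
\[
f(p,\cv)=\sum_\theta p_\theta f_\theta(\cv),\qquad f^\eps(p)=\max_{\cv\in B_\eps(p)}f(p,\cv),
\]
and we let $f(\phi)$ be the expected utility of a scheme.
The optimal values over persuasive public and semi-public schemes are $\OPT(f)$ and $\OPT_{\rm semi}(f)$.

A general utility has exponential size and is accessed by queries.
A \emph{query} gives a posterior $p$ and fixes the actions of some receivers.
The answer is a completion $\cv$ that maximizes $f(p,\cv)$, together with the values $f_\theta(\cv)$.
The algorithm of \citet{CG21} needs this access to evaluate $f^\eps(p)$.
If $f$ is \emph{monotone}, meaning that switching a receiver to $c_0$ never lowers it, a query amounts to evaluating $f$ at the completion by $c_0$.
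Numerical inputs are rational, and $L$ bounds the bit length of the input and of each answer.

Finally, a random profile $Y$ is \emph{$a$-noisy around} $\cv$ if $\Pr[Y_r\ne\cv_r]\le a$ for every $r$.
A utility $g$ is \emph{$\beta$-stable compared with} $h$ if $\E g_\theta(Y)\ge(1-a\beta)h_\theta(\cv)$ for all $\theta$, $\cv$, $a\in(0,1]$, and all such $Y$.

\paragraph{An Example of the Loss from Independent Sampling}
Take one voter and two equally likely states with utilities $+1$ and $-1$.
A sender who reveals nothing wins with certainty.
If the posterior is replaced by the empirical distribution of $q$ independent samples, then with probability $2^{-q}$ it is concentrated on the bad state, and the sender loses for all $\eps,\delta<1$.
So this decomposition is lossy for every $q$, and a different one is needed to reach $\eta=0$.

\section{Public and Semi-public Persuasion without Loss}

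We first treat general utilities and then specialize to elections.
Complete proofs are in the appendix.

\paragraph{Dominance and Public Signaling Schemes}
Stability requires a noisy profile to be good on average.
We require only one good outcome.

\begin{definition}\label{def:dom}
Let $\alpha\in(0,1)$.
We say that $g$ \emph{$\alpha$-dominates} $h$ if the following holds for every profile $\cv$ and every random pair $(\theta,Y)$ such that $Y$ is $\alpha$-noisy around $\cv$ conditionally on each value of $\theta$: there is a profile $y$ with $\Pr[Y=y]>0$ and
\[
\E\,[\,g_\theta(y)-h_\theta(\cv)\mid Y=y\,]\ge0 .
\]
\end{definition}

For state-independent utilities, this says that every $\alpha$-noisy $Y$ around $\cv$ satisfies $g(Y)\ge h(\cv)$ with positive probability.
Next, we specify how many samples we use.

\begin{definition}\label{def:suff}
An integer $q\ge2$ is \emph{$(\eps,\alpha)$-sufficient} if $\Pr[\sum_iX_i-2<-\eps q]\le\alpha$ for all independent random variables $X_1,\dots,X_{q-2}\in[-1,1]$ with $\sum_i\E X_i\ge-2$.
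\end{definition}

\begin{lemma}\label{lem:suff}
Let $\eps,\alpha\in(0,1)$. The following integers are $(\eps,\alpha)$-sufficient:
\begin{enumerate}
\item[(a)] $q=\lceil(\ln(1/\alpha)+4\eps)/I(\eps)\rceil$, which is at most $2\ln(1/\alpha)/\eps^2+8/\eps+1$;
\item[(b)] $q=\lceil z^2/\eps^2\rceil$, if $\alpha<1/2$, $z>z_\alpha$, and $\eps$ is small enough in terms of $z$ and $\alpha$;
\item[(c)] $q=\lceil18/\eps\rceil$, if $\alpha\ge1/2$.
\end{enumerate}
\end{lemma}

Let $\Q$ be the set of \emph{$q$-uniform} posteriors, those whose entries are multiples of $1/q$.
It has at most $|\Theta|^q$ elements and contains the point masses.
The next lemma is the main step.
It rounds a posterior into $\Q$ without any decrease in a prescribed linear function, however large the coefficients of that function are.

\begin{lemma}\label{lem:round}
Let $g$ $\alpha$-dominate $h$, and let $q$ be $(\eps,\alpha)$-sufficient.
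For every $p^*\in\Delta_\Theta$, $\cv\in B_0(p^*)$, and $s\in\mathbb{R}^\Theta$, there is $p\in\Q$ such that
\[
s\cdot p\ge s\cdot p^*\qquad\text{and}\qquad g^\eps(p)\ge h(p,\cv).
\]
\end{lemma}

We apply the lemma to the dual of the following linear program:
\begin{equation}\label{lp:public}
\max_{\gamma\ge0}\ \sum_{p\in\Q}\gamma_p\,g^\eps(p)\qquad\text{s.t.}\qquad\sum_{p\in\Q}\gamma_p\,p=\mu .
\end{equation}

\begin{theorem}\label{th:general}
Let $g$ $\alpha$-dominate $h$, and let $q$ be $(\eps,\alpha)$-sufficient.
Then LP~\eqref{lp:public} yields an $\eps$-persuasive public scheme $\phi$ with
\[
g(\phi)\ge\OPT(h).
\]
It can be computed with at most $|\Theta|^q$ queries to $g$, in time $|\Theta|^q\,\poly(L,q)$.
\end{theorem}

\paragraph{Dominance of Stable Functions and Voting Functions}
The hypothesis of Theorem~\ref{th:general} holds in the following cases.

\begin{lemma}\label{lem:dom}
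\begin{enumerate}
\item[(a)] If $g$ is $\beta$-stable compared with $h$ and $0<\eta<\min\{1,\beta\}$, then $g$ $(\eta/\beta)$-dominates $(1-\eta)h$.
\item[(b)] $W^d_\delta$ $\delta$-dominates $W^d$, and $\W_{\delta\delta}$ $\delta^2$-dominates $\W$.
\item[(c)] Every utility $\frac{1}{|R|+1}$-dominates itself.
\end{enumerate}
\end{lemma}

Part (a) gives Theorem~2 of \citet{CG21} with the exponents of Lemma~\ref{lem:suff}.
The excluded range $\eta\ge\min\{1,\beta\}$ is trivial, because every scheme then meets the guarantee.
Part (c) removes the loss from the quasi-polynomial algorithm of \citet{CCG20b} when actions are binary.

\paragraph{Computing Lossless Signaling Schemes in District-based Elections}
Voting functions are monotone, so queries to them take polynomial time.
Theorem~\ref{th:general} and Lemmas~\ref{lem:suff}(a) and~\ref{lem:dom}(b) therefore settle the public case.

\begin{corollary}\label{cor:public}
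Let $\eps,\delta\in(0,1)$.
An $\eps$-persuasive public scheme with $\W_{\delta\delta}(\phi)\ge\OPT(\W)$ can be computed in time $|\Theta|^q\,\poly(L,q)$, where $q\le4\ln(1/\delta)/\eps^2+8/\eps+1$.
\end{corollary}

With semi-public signals, we must preserve the probability of winning each district in each state.
Let $\Q_d$ be the set of $p\in\Q$ for which at least $(1-\delta)K_d$ voters of $R^d$ have $u_r(p)\ge-\eps$.

\begin{lemma}\label{lem:hull}
Let $q$ be $(\eps,\delta)$-sufficient.
If at least $K_d$ voters of $R^d$ have $u_r(p^*)\ge0$, then $p^*$ is a convex combination of elements of $\Q_d$.
\end{lemma}

Thus a winning posterior splits into $q$-uniform posteriors \emph{all} of which win the relaxed district.
It remains to correlate the districts, as in private signaling \citep{AB19,CG21}.
In the program below, $x_\theta$ stands for the probability that the state is $\theta$ and the election is won, and $x_{d,\theta}$ for the probability that district $d$ is won as well.
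\begin{equation}\label{lp:semi}
\begin{aligned}
\max_{x,\gamma\ge0}\quad&\sum_\theta x_\theta\\
\text{s.t.}\quad&\sum_{p\in\Q}\gamma^d_p\,p=\mu&&\forall d,\\
&x_{d,\theta}\le\sum_{p\in\Q_d}\gamma^d_p\,p_\theta,\qquad x_{d,\theta}\le x_\theta\le\mu_\theta&&\forall d,\theta,\\
&\sum_dx_{d,\theta}\ge K_D\,x_\theta&&\forall\theta .
\end{aligned}
\end{equation}

\begin{theorem}\label{th:semi}
Let $\eps,\delta\in(0,1)$.
An $\eps$-persuasive semi-public scheme with $\W_\delta(\phi)\ge\OPT_{\rm semi}(\W)$ can be computed in time $|\Theta|^q\,\poly(L,q)$, where $q\le2\ln(1/\delta)/\eps^2+8/\eps+1$.
\end{theorem}

\section{Optimality of the Exponent}

\paragraph{Query Lower Bounds for General Utilities}
We consider two problems.
In both, the algorithm knows $\mu$ and the receivers' utilities, may query both $g$ and $h$, and must return an $\eps$-persuasive public scheme $\phi$.
\begin{itemize}
\item In $\textsf{DOMINANT}(\eps,\alpha)$, the utility $g$ $\alpha$-dominates $h$, and we require $g(\phi)\ge\OPT(h)$.
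\item In $\textsf{STABLE}(\eps,\beta,\eta)$, the utility $g$ is $\beta$-stable compared with $h$, and we require $g(\phi)\ge(1-\eta)\OPT(h)$. Here $0<\eta<\min\{1,\beta\}$, and we set $\alpha=\eta/\beta$.
\end{itemize}

\begin{theorem}\label{th:query}
Fix $\eps,\alpha\in(0,1)$ and an integer $j\ge1$ satisfying one of the following:
\begin{enumerate}
\item[(a)] $\sqrt{jI(\eps)}+4/\sqrt{1-\eps^2}\le\sqrt{\ln(1/\alpha)}$;
\item[(b)] $j\le z^2/\eps^2$, where $\alpha<1/2$, $0<z<z_\alpha$, and $\eps$ is small enough in terms of $z$ and $\alpha$;
\item[(c)] $j\le\ln(1/\alpha)/\eps$.
\end{enumerate}
Then every randomized algorithm that solves either problem with probability at least $2/3$ makes $\Omega(|\Theta|^j)$ queries in the worst case.
This holds even if $\mu$ is uniform, $|R|=O(\log|\Theta|)$, and $g,h$ are monotone and state-independent.
\end{theorem}

\begin{proof}[Proof sketch]
The states are secretly partitioned into blocks of constant size.
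Revealing a block persuades a certain coalition, and the sender wins by persuading a $1-\alpha$ fraction of one such coalition.
The sender also wins when very many receivers choose $c_0$.
No posterior achieves this, but it makes queries with many supporters uninformative.
Any other profile is noticeably correlated with only a constant number of states, and it can succeed only if $j+1$ of them fall in the same block.
\end{proof}

The three cases match those of Lemma~\ref{lem:suff}.
Together with Theorem~\ref{th:general} and Lemma~\ref{lem:dom}(a), they give the following.

\begin{corollary}\label{cor:exponent}
For each of the two problems, the infimum of the exponents $e$ for which $\poly(|R|)\,|\Theta|^e$ queries suffice satisfies~\eqref{eq:exponent}.
\end{corollary}

\paragraph{A Lower Bound for Explicit Elections}
The \emph{Satisfiability Hypothesis} (SH) of \citet{SH90} is equivalent to the following statement \citep[Lemma~2.1]{MIT26}: for no constant $\vartheta>0$ can 3SAT on formulas with $s$ variables plus clauses be decided in deterministic time $2^{O(s^{1-\vartheta})}$.
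The recently reported subexponential algorithms are consistent with it.

\begin{theorem}\label{th:sh}
Assume SH, fix $b\ge1$ and $\vartheta\in(0,1)$, and write $t=\ln(1/\delta)/\eps^2$.
No deterministic algorithm, given $\eps,\delta\in(0,1/2)$ and an election with one district, runs in time
\[
2^{O(t^b)}\,L^{O(t^{1-\vartheta})}
\]
and returns an $\eps$-persuasive scheme that has $\W_\delta(\phi)>0$ whenever $\OPT(\W)>0$.
For any fixed $a\in[0,1]$, the hard inputs can be chosen with $1/\eps^2$ of order $t^a$ and $\ln(1/\delta)$ of order $t^{1-a}$.
\end{theorem}

With one district, public and semi-public schemes coincide and $\W_\delta=\W_{\delta\delta}$.
So the theorem applies to both forms of signaling and to every multiplicative approximation factor.
Its last sentence shows that the product of $1/\eps^2$ and $\ln(1/\delta)$ cannot be replaced by their sum.

\section{Conclusions and Future Works}

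Once incentives and majorities are relaxed by fixed amounts, a sender can match the optimal probability of victory in polynomial time.
For general comparatively stable utilities, enumerating $q$-uniform posteriors has an asymptotically optimal exponent, whose order in $\eps$ changes at $\eta/\beta=1/2$.

We have not determined the exact exponent for explicit elections.
Theorem~\ref{th:sh} leaves a factor $t^{o(1)}$ open, and it lets $t$ grow with the input.
A matching bound for each fixed pair $(\eps,\delta)$, or an algorithm that uses the structure of majority voting to beat enumeration, would be of interest.

\appendix

\section{Omitted Proofs on ``Dominance and Public Signaling Schemes''}

\begin{proof}[Proof of Lemma~\ref{lem:suff}]
(a) Let $\ell=\artanh\eps$, so that $I(\eps)=\eps\ell-\ln\cosh\ell$.
For a random variable $X\in[-1,1]$, convexity gives
\[
\E e^{-\ell X}\le\cosh\ell-\E X\sinh\ell=(1-\eps\,\E X)\cosh\ell\le e^{-\eps\,\E X}\cosh\ell .
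\]
Apply this to the $q$ variables $X_1,\dots,X_{q-2},-1,-1$, whose means sum to at least $-4$.
By Markov's inequality, the probability in Definition~\ref{def:suff} is at most
\[
e^{-\ell\eps q}\,e^{4\eps}\cosh^q\ell=e^{4\eps-qI(\eps)}\le\alpha.
\]

For the other two parts, let $Z=\sum_i(X_i-\E X_i)$, let $\sigma^2\le q$ be its variance, and let $x=\eps q-4$, which is positive in both cases.
The event in Definition~\ref{def:suff} implies $Z<-x$.
By the Berry--Esseen inequality \citep{She10}, the distribution function of $Z/\sigma$ is within $\sigma^{-3}\sum_i\E|X_i-\E X_i|^3\le2/\sigma$ of the normal one.
Together with Chebyshev's inequality, this gives
\[
\Pr[Z<-x]\le\min\bigl\{\sigma^2/x^2,\ \overline\Phi(x/\sigma)+2/\sigma\bigr\}.
\]

(b) As $\eps\to0$, we have $q\to\infty$ and $x/\sqrt q\to z$.
If $\sigma\le q^{1/4}$, the first bound is $O(q^{-1/2})$.
Otherwise, the second is at most $\overline\Phi(x/\sqrt q)+2q^{-1/4}$, which tends to $\overline\Phi(z)<\alpha$.

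(c) Here $x\ge14$.
If $\sigma\le x/\sqrt2$, the first bound is at most $1/2$.
Otherwise, since the normal density exceeds $1/7$ on $[0,\sqrt2]$, the second is at most $1/2-x/(7\sigma)+2/\sigma\le1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Order the states by nondecreasing $s_\theta$, and cut the mass of $p^*$ into $q$ consecutive parts of mass $1/q$, splitting states where necessary.
After normalization, these parts are distributions $p^1,\dots,p^q$ with average $p^*$.
Let $\theta_1$ be a state that maximizes $s_\theta$, and draw $\theta_i\sim p^i$ independently for $i=2,\dots,q$.
Let $p\in\Q$ be the empirical distribution of $\theta_1,\dots,\theta_q$.
By the ordering, $s_{\theta_i}\ge s\cdot p^{i-1}$ for $i\ge2$, and $s_{\theta_1}\ge s\cdot p^q$.
Summing these inequalities shows that $s\cdot p\ge s\cdot p^*$ for \emph{every} outcome.
It remains to find one outcome with $g^\eps(p)\ge h(p,\cv)$.

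Let $v_r=u_r$ if $\cv_r=c_0$, and $v_r=-u_r$ otherwise, so that $v_r(p^*)\ge0$.
Let $Y_r=\cv_r$ if $v_r(p)\ge-\eps$, and let $Y_r$ be the other action otherwise.
Then $Y\in B_\eps(p)$.
Draw an independent uniform index $i\in\{1,\dots,q\}$ and set $\theta=\theta_i$.

Condition on $i$ and $\theta_i$, and put $i'=\max\{i,2\}$.
The $q-2$ variables $X_l=v_r(\theta_l)$ with $l\notin\{1,i'\}$ keep their distributions and remain independent.
They satisfy
\[
\sum_l\E X_l=q\,v_r(p^*)-v_r(p^1)-v_r(p^{i'})\ge-2,\qquad q\,v_r(p)\ge\sum_lX_l-2 .
\]
Since $q$ is sufficient, $\Pr[Y_r\ne\cv_r\mid i,\theta_i]\le\alpha$.
Averaging over $i$ given $\theta$, we see that $Y$ is $\alpha$-noisy around $\cv$ conditionally on $\theta$.

Let $y$ be the profile provided by Definition~\ref{def:dom}.
Given the sample $(\theta_1,\dots,\theta_q)$, the profile $Y$ is determined and $\theta$ has distribution $p$.
Hence
\[
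\E\,[\,g(p,y)-h(p,\cv)\mid Y=y\,]=\E\,[\,g_\theta(y)-h_\theta(\cv)\mid Y=y\,]\ge0 .
\]
So some outcome with $Y=y$ has $g^\eps(p)\ge g(p,y)\ge h(p,\cv)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general}]
LP~\eqref{lp:public} is feasible because $\Q$ contains the point masses, and its constraints force $\sum_p\gamma_p=1$.
Pairing each $p$ with a profile that attains $g^\eps(p)$ turns a solution into an $\eps$-persuasive scheme of the same value.
By duality, the optimal value equals $\lambda\cdot\mu$ for some $\lambda\in\mathbb{R}^\Theta$ such that $\lambda\cdot p\ge g^\eps(p)$ for all $p\in\Q$.

Take any $p^*$ and $\cv\in B_0(p^*)$, and apply Lemma~\ref{lem:round} with $s_\theta=h_\theta(\cv)-\lambda_\theta$.
The resulting $p\in\Q$ satisfies
\[
h(p^*,\cv)-\lambda\cdot p^*\ \le\ h(p,\cv)-\lambda\cdot p\ \le\ g^\eps(p)-\lambda\cdot p\ \le\ 0 .
\]
Averaging over the pairs $(p^*,\cv)$ of a persuasive scheme gives $\OPT(h)\le\lambda\cdot\mu$.

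Writing the program takes one query for each $p\in\Q$.
Its dual has $|\Theta|$ variables and can be separated by scanning $\Q$.
The ellipsoid method therefore finds optimal primal and dual solutions with $\poly(L,q)$ scans \citep{GLS88}.
\end{proof}

\section{Omitted Proofs on ``Dominance of Stable Functions and Voting Functions''}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Let $\cv$ and $(\theta,Y)$ be as in Definition~\ref{def:dom}.

(a) Stability, applied conditionally on $\theta$ with $a=\eta/\beta$, gives $\E[g_\theta(Y)-(1-\eta)h_\theta(\cv)]\ge0$.
So the conditional expectation given $Y=y$ is nonnegative for some $y$ in the support of $Y$.

(b) There is nothing to prove if $\cv$ loses.
If $W^d(\cv)=1$, fix $K_d$ supporters of $c_0$ in $R^d$, and let $F_d$ be the fraction of them who switch in $Y$.
Then $\E F_d\le\alpha$, and $F_d\le\delta$ implies $W^d_\delta(Y)=1$.
For $\alpha=\delta$, this happens with positive probability.
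Now let $\W(\cv)=1$ and $\alpha=\delta^2$, and fix $K_D$ districts won under $\cv$.
By Markov's inequality, each of them has $\Pr[F_d>\delta]\le\delta$.
So with positive probability at most $\delta K_D$ of them have $F_d>\delta$, and then $\W_{\delta\delta}(Y)=1$.

(c) A union bound gives $\Pr[Y=\cv]>0$, so we can take $y=\cv$.
\end{proof}

\section{Omitted Proofs on ``Computing Lossless Signaling Schemes''}

\begin{proof}[Proof of Lemma~\ref{lem:hull}]
Choose $\cv\in B_0(p^*)$ with $W^d(\cv)=1$.
By Lemmas~\ref{lem:round} and~\ref{lem:dom}(b), applied with $g=W^d_\delta$ and $h=W^d$, for every $s\in\mathbb{R}^\Theta$ there is $p\in\Q_d$ with $s\cdot p\ge s\cdot p^*$.
Hence $\Q_d$ is nonempty, and no hyperplane strictly separates $p^*$ from its convex hull.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:semi}]
Take $q$ from Lemma~\ref{lem:suff}(a) with $\alpha=\delta$.

We first show that LP~\eqref{lp:semi} has value at least $\W(\phi^*)$ for every persuasive semi-public scheme $\phi^*$.
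Under $\phi^*$, let $x_\theta$ be the probability that the state is $\theta$ and $\W=1$, and let $x_{d,\theta}$ be the probability that, in addition, $W^d=1$.
Then $x_{d,\theta}\le x_\theta\le\mu_\theta$, $\sum_dx_{d,\theta}\ge K_Dx_\theta$, and $\sum_\theta x_\theta=\W(\phi^*)$.
Consider each signal of district $d$, with posterior $p^*$.
If it wins the district, split $p^*$ into elements of $\Q_d$ by Lemma~\ref{lem:hull}.
Otherwise, split $p^*$ into point masses.
Averaging over the signals gives a distribution $\gamma^d$ on $\Q$ with mean $\mu$ and
\[
\sum_{p\in\Q_d}\gamma^d_p\,p_\theta\ \ge\ \E\,[\,p^*_\theta\,W^d\,]\ =\ \Pr[\text{the state is $\theta$ and }W^d=1]\ \ge\ x_{d,\theta}.
\]
So $(x,\gamma)$ is feasible.

Conversely, we turn any feasible $(x,\gamma)$ into a scheme, using the wrap-around rule of \citet{McN59}.
Fix $\theta$.
View $[0,x_\theta)$ as a circle, and lay on it consecutive half-open arcs $A_d$ of lengths $x_{d,\theta}$; they are empty if $x_\theta=0$.
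No arc overlaps itself, and their total length is at least $K_Dx_\theta$.
So every point of $[0,x_\theta)$ lies in the arcs of at least $K_D$ districts.
For each $d$, partition $[0,\mu_\theta)$ into finite unions of intervals, one of length $\gamma^d_pp_\theta$ for each $p\in\Q$, so that the parts with $p\in\Q_d$ cover $A_d$.
The constraints allow this.

In state $\theta$, the sender draws one uniform point of $[0,\mu_\theta)$ and announces to each district the $p$ whose part contains that point.
The recommendation is $c_0$ exactly for the voters with $u_r(p)\ge-\eps$.
District $d$ receives $p$ in state $\theta$ with joint probability $\gamma^d_pp_\theta$, so its posterior is $p$ and the scheme is $\eps$-persuasive.
Whenever the point lies in $[0,x_\theta)$, we have $\W_\delta=1$.
Thus the scheme has value at least $\sum_\theta x_\theta$.

The program has $O(|D||\Theta|)$ constraints other than nonnegativity, and it is solved as in Theorem~\ref{th:general}.
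\end{proof}

\section{Omitted Proofs on ``Query Lower Bounds for General Utilities''}

We derive all three cases of Theorem~\ref{th:query} from one construction.
Let $U\subset[-1,1]$ consist of two rational numbers.
Let $\nu,\nu'$ be distributions with full support on $U$, where $\nu'$ has rational probabilities and mean $0$.
For an integer $j\ge1$ and $x\in[0,1]$, define
\[
\Psi(x)=\min\bigl\{\E_{\nu'}\psi\ :\ \psi\colon U^j\to[0,1],\ \E_\nu\psi\ge x\bigr\},
\]
where the expectations use independent coordinates.
As the value of a linear program, $\Psi$ is continuous.
It is nondecreasing, and $0<\Psi(x)\le x$ for $x>0$.

\begin{lemma}\label{lem:hide}
Suppose that there are $\eps'>\eps$ and $\kappa\in(0,1]$ such that
\begin{enumerate}
\item[(i)] every finite convex combination of independent samples from $\nu$ is at most $-\eps'$ with probability at least $\kappa$, and
\item[(ii)] $\Psi(\kappa)>\alpha$.
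\end{enumerate}
Then the conclusion of Theorem~\ref{th:query} holds for $\eps$, $\alpha$, and $j$.
\end{lemma}

\begin{proof}
\emph{Constants.}
Choose $\kappa_1<\kappa$ with $\Psi(\kappa_1)>\alpha$.
Then $\kappa_0=\kappa_1-\alpha$ is positive.
Choose $\xi\in(0,1)$ so small that
\begin{equation}\label{eq:xi}
\kappa-2\xi\ge\kappa_1,\qquad\Psi\Bigl(\frac{\kappa_1}{1+\xi}\Bigr)-2\xi>\alpha,\qquad\Psi\Bigl(\frac{\kappa_0}{1+\xi}\Bigr)-2\xi>0 .
\end{equation}
Choose an integer $k$ such that $k\nu'$ has integer entries, $j^2/k\le\xi$, and $e^{-k(\eps'-\eps)^2/2}\le\xi$.
Let $\chi\colon U\to\mathbb{R}$ have mean $0$ and variance $1$ under $\nu$.
Set $\zeta=\xi/(2\max|\chi|)^k$ and $\lambda=\zeta^2/2\le\xi$.
None of these constants depends on $N=|\Theta|$, which we take to be a large multiple of $k$.

\emph{The receivers.}
The prior is uniform.
Fix $|R|=O(\log N)$ vectors $u_r\in U^\Theta$ such that, for a uniform $r\in R$,
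\begin{equation}\label{eq:design}
(1-\lambda)\,\nu^A(x)\le\Pr_r\,[\,u_r|_A=x\,]\le(1+\lambda)\,\nu^A(x)
\end{equation}
for all $A\subseteq\Theta$ with $|A|\le2k$ and all $x\in U^A$.
Here $\nu^A$ is the product distribution.
Such vectors exist: draw all entries independently from $\nu$, and apply a Chernoff bound to each of the $N^{O(k)}$ conditions.

For a set $S$ of $k$ states, let $\Lambda_S\subseteq U^S$ consist of the vectors whose empirical distribution is $\nu'$.
Let $T_S=\{r:u_r|_S\in\Lambda_S\}$, which is nonempty by~\eqref{eq:design}.
Let $\omega(\cv)$ and $\omega_S(\cv)$ be the fractions of $R$ and of $T_S$ that choose $c_1$ in $\cv$.

\emph{The sender.}
Partition $\Theta$ uniformly at random into blocks of size $k$.
Define monotone $\{0,1\}$-valued utilities by
\begin{align*}
h(\cv)=1&\iff\omega(\cv)<\kappa_0\ \text{ or }\ \omega_S(\cv)=0\text{ for some block }S,\\
g(\cv)=1&\iff\omega(\cv)<\kappa_1\ \text{ or }\ \omega_S(\cv)\le\alpha\text{ for some block }S.
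\end{align*}
Revealing the block $S$ of the state gives every receiver in $T_S$ expected gain $0$.
Hence $\OPT(h)=1$.

Suppose that $h(\cv)=1$ and that $Y$ is $a$-noisy around $\cv$.
Let $F$ be the fraction of receivers who switch, measured in $R$ if $\omega(\cv)<\kappa_0$, and otherwise in $T_S$ for a block with $\omega_S(\cv)=0$.
Then $\E F\le a$, and $F\le\alpha$ implies $g(Y)=1$.
So $g$ $\alpha$-dominates $h$.
By Markov's inequality, $g$ is also $(1/\alpha)$-stable compared with $h$.

\emph{Step 1: every $\cv\in B_\eps(p)$ has $\omega(\cv)\ge\kappa_1$.}
Let $p'$ be the empirical distribution of $k$ independent samples from $p$.
It is supported on at most $k$ states.
By (i) and~\eqref{eq:design}, for every outcome $p'$ at least a fraction $\kappa-\xi$ of the receivers have $u_r(p')\le-\eps'$.
A receiver who chooses $c_0$ has $u_r(p)\ge-\eps$, so by Hoeffding's inequality she belongs to this set with probability at most $\xi$.
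Taking expectations gives $\kappa-\xi\le\omega(\cv)+\xi$, and~\eqref{eq:xi} proves the claim.

\emph{Step 2: for every $\cv$ there is a set $J(\cv)$ of at most $2k/\zeta^2$ states, independent of the partition, such that}
\begin{equation}\label{eq:junta}
|S|=k,\quad|S\cap J(\cv)|\le j\quad\Longrightarrow\quad\omega_S(\cv)\ge\Psi\Bigl(\frac{\omega(\cv)}{1+\xi}\Bigr)-2\xi .
\end{equation}
Let $\psi(r)$ be the indicator of $\cv_r=c_1$.
For $|A|\le k$, put $\chi_A(x)=\prod_{\theta\in A}\chi(x_\theta)$ and $\widehat\psi(A)=\E_r[\psi(r)\chi_A(u_r)]$.
The functions $\chi_A$ are orthonormal under the product of copies of $\nu$.
By~\eqref{eq:design}, $\E_r[\chi_A(u_r)\chi_{A'}(u_r)]$ differs from $\mathbf 1[A=A']$ by at most $\lambda\,\E_\nu|\chi_A\chi_{A'}|\le\lambda$.

Call $A$ \emph{heavy} if $|\widehat\psi(A)|>\zeta$, and let $H$ be the number of heavy sets.
By the Cauchy--Schwarz inequality,
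\[
H^2\zeta^2\le\Bigl(\sum_{A\text{ heavy}}|\widehat\psi(A)|\Bigr)^2\le\E_r\Bigl[\Bigl(\sum_{A\text{ heavy}}\operatorname{sign}(\widehat\psi(A))\,\chi_A(u_r)\Bigr)^2\Bigr]\le H+\lambda H^2 .
\]
So $H\le2/\zeta^2$.
Let $J(\cv)$ be the union of the heavy sets.

For any set $S$ of at most $k$ states and $x\in U^S$, define
\[
\psi_S(x)=\frac{\E_r\bigl[\psi(r)\,\mathbf 1[u_r|_S=x]\bigr]}{\nu^S(x)}=\sum_{A\subseteq S}\widehat\psi(A)\,\chi_A(x).
\]
The second equality is the expansion in the orthonormal basis $(\chi_A)_{A\subseteq S}$.
We have $\E_\nu\psi_S=\omega(\cv)$, and $0\le\psi_S\le1+\xi$ by~\eqref{eq:design}.

Now let $S$ be as in~\eqref{eq:junta}, and put $S'=S\cap J(\cv)$.
Every heavy subset of $S$ lies in $S'$, so $|\psi_S(x)-\psi_{S'}(x|_{S'})|\le2^k\zeta\,(\max|\chi|)^k=\xi$.
All vectors of $\Lambda_S$ have the same $\nu^S$-probability.
Hence, for $x$ uniform in $\Lambda_S$,
\[
\omega_S(\cv)=\frac{\nu^S(\Lambda_S)\,\E_x\psi_S(x)}{\Pr_r[r\in T_S]}\ge\frac{\E_x\psi_S(x)}{1+\xi}\ge\E_x\frac{\psi_{S'}(x|_{S'})}{1+\xi}-\xi .
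\]
The vector $x|_{S'}$ is a sample of size at most $j$, drawn without replacement from $k$ items with distribution $\nu'$.
Its total variation distance from a sample with replacement is at most $j^2/k\le\xi$.
The function $\psi_{S'}/(1+\xi)$ takes values in $[0,1]$, depends on at most $j$ coordinates, and has $\nu$-mean $\omega(\cv)/(1+\xi)$.
The definition of $\Psi$ now gives~\eqref{eq:junta}.

\emph{Step 3: the partition stays hidden.}
Call $\cv$ \emph{exposed} if some block contains $j+1$ states of $J(\cv)$.
A fixed profile is exposed with probability at most $|J(\cv)|^{j+1}(k/N)^j=O(N^{-j})$.
By~\eqref{eq:xi} and~\eqref{eq:junta}, a profile that is not exposed has the \emph{default} values
\[
g(\cv)=\mathbf 1[\omega(\cv)<\kappa_1],\qquad h(\cv)=\mathbf 1[\omega(\cv)<\kappa_0].
\]
We answer every query with the completion by $c_0$, which is optimal by monotonicity.

Consider an algorithm that makes at most $M$ queries, and fix its random bits.
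Run it with the default values, stopping it if it exceeds $M$ queries.
This run does not depend on the partition.
The real run coincides with it unless one of its queried profiles is exposed, which has probability $O(MN^{-j})$.
If the default run returns an $\eps$-persuasive scheme $\phi$, then by Step~1 each recommended profile has $g=0$ unless it is exposed.
So $\E g(\phi)=O(N^{-j})$, however large the support of $\phi$ is.
Altogether, counting an output that is not $\eps$-persuasive as $0$, the real output has expected $g$-value $O((M+1)N^{-j})$.
Reaching any fixed positive value of $g$ with probability $2/3$ therefore requires $M=\Omega(N^j)$.
This proves the claim for \textsf{DOMINANT}.

For \textsf{STABLE}, choose $\alpha'$ slightly larger than $\alpha=\eta/\beta$, so that (ii) still holds and $\eta'=\alpha'\beta<1$.
Carry out the construction with $\alpha'$, and let $g'=1-\eta'+\eta'g$.
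If $h(\cv)=1$ and $Y$ is $a$-noisy around $\cv$, then $\E g'(Y)\ge1-\eta'a/\alpha'=1-a\beta$.
So $g'$ is $\beta$-stable compared with $h$.
Queries to $g'$ and to $g$ carry the same information, and $g'(\phi)\ge1-\eta$ forces $g(\phi)\ge1-\eta/\eta'>0$.
The same lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:query}]
We verify the hypotheses of Lemma~\ref{lem:hide} in each case.
Below, $\tau\in(\eps,1)$ is a rational number close to $\eps$, and $U_1,U_2,\dots$ are independent samples from $\nu$.

(a) Let $U=\{-1,1\}$, let $\nu$ have mean $-\tau$, let $\nu'$ be uniform, and let $\eps'=\tau$.
For a convex combination, put $Z=\sum_ip_i(U_i+\tau)$.
Each $U_i+\tau$ has mean $0$, variance $1-\tau^2$, and fourth moment at most $4(1-\tau^2)$.
Expanding the fourth power gives $\E Z^4\le\frac{4}{1-\tau^2}(\E Z^2)^2$.
By H\"older's inequality, and since $\E Z=0$,
\[
\frac{(\E Z^2)^3}{\E Z^4}\le(\E|Z|)^2=4\bigl(\E[\,|Z|\,\mathbf 1[Z<0]\,]\bigr)^2\le4\,\E Z^2\,\Pr[Z<0].
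\]
So (i) holds with $\kappa=(1-\tau^2)/16$.

The log-likelihood ratio of $\nu$ to $\nu'$ on $j$ samples is $\sum_i\ln(1-\tau U_i)$.
Under $\nu$, it has mean $jI(\tau)$ and variance $j(1-\tau^2)\artanh^2\tau\le j\tau^2\le2jI(\tau)$.
By Chebyshev's inequality, it exceeds $jI(\tau)+2\sqrt{jI(\tau)/\kappa}$ with probability at most $\kappa/2$.
Changing measure on the complementary event, we obtain
\[
\Psi(\kappa)\ge\frac\kappa2\exp\Bigl(-jI(\tau)-2\sqrt{jI(\tau)/\kappa}\Bigr).
\]
Since $\kappa/2>e^{-1/\kappa}$, at $\tau=\eps$ the right-hand side is strictly larger than
\[
\exp\Bigl(-\bigl(\sqrt{jI(\eps)}+4/\sqrt{1-\eps^2}\bigr)^2\Bigr)\ge\alpha .
\]
By continuity, (ii) holds for $\tau$ close enough to $\eps$.

(b) We may increase $j$ to the least odd integer that is at least $z^2/\eps^2$.
Take $\tau<\eps+\eps^2$, $U=\{-1,1-2\tau\}$, $\nu$ uniform, and $\eps'=\tau$.
By symmetry about $-\tau$, (i) holds with $\kappa=1/2$.
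The distribution $\nu'$ with mean $0$ gives the upper point probability $\frac12(1+\frac{\tau}{1-\tau})$.
By the Neyman--Pearson lemma, $\Psi(1/2)$ is the probability that most of $j$ independent samples from $\nu'$ equal $-1$.
As $\eps\to0$, we have $\sqrt j\,\tau/(1-\tau)\to z$, so by the central limit theorem this probability tends to $\overline\Phi(z)>\alpha$.

(c) Let $U=\{-\tau,1\}$, $\nu'(1)=\tau/(1+\tau)$, $\nu(1)=\pi$, and $\eps'=(\eps+\tau)/2$.
Since $(1+\eps)^{-j}>e^{-\eps j}\ge\alpha$, we can choose $\tau$ with $(1+\tau)^{-j}>\alpha$.
For small $\pi>0$, Markov's inequality for $\sum_ip_i(U_i+\tau)\ge0$ gives (i) with $\kappa=1-2\pi/(\tau-\eps')$.
Any $\psi\colon U^j\to[0,1]$ with $\E_\nu\psi\ge\kappa$ satisfies $\psi(-\tau,\dots,-\tau)\ge\kappa-j\pi$.
Hence $\Psi(\kappa)\ge(\kappa-j\pi)(1+\tau)^{-j}$, which exceeds $\alpha$ when $\pi$ is small enough.
\end{proof}

\section{Omitted Proofs on ``A Lower Bound for Explicit Elections''}

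We use three known results. In the last two, the $\sigma_i$ are independent uniform signs.
\begin{enumerate}
\item[(F1)] \emph{Nearly linear PCPs} \citep{Dinur07}.
There are a rational $\rho\in(0,1/6)$, an integer $\Delta$, and a polynomial-time map from 3SAT formulas of size $s$ to formulas with $n\le s\,\mathrm{polylog}(s)$ clauses, each on three distinct variables, in which every variable occurs between $1$ and $\Delta$ times.
Satisfiable formulas stay satisfiable.
For unsatisfiable ones, every assignment violates at least $6\rho n$ of the new clauses.
\item[(F2)] \emph{Contraction} \citep[Theorem~4.4]{LT91}.
For real $y_i$, $|s_i|\le1$, and $x>0$, we have $\Pr[|\sum_i\sigma_is_iy_i|>x]\le2\Pr[|\sum_i\sigma_iy_i|>x]$.
\item[(F3)] \emph{Kolmogorov's lower bound} \citep[Lemma~8.1]{LT91}.
For each $\rho'>0$, if $\tau>0$ is small enough and $\tau^2m$ is large enough, both in terms of $\rho'$ only, then $\Pr[\sum_{i\le m}\sigma_i\ge\tau m]\ge e^{-(1/2+\rho')\tau^2m}$.
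\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:sh}]
Start from a formula produced by (F1).
The construction works whenever $\eps$ and $\delta$ are below suitable absolute constants.

\emph{Parameters.}
Let $\Gamma=\lceil4\Delta/\rho\rceil$ and $\tau=48\Gamma\eps/\rho$.
Choose an integer $m$ with $\frac12\ln(1/\delta)\le\tau^2m\le\ln(1/\delta)$, and let $k=\Gamma m$.
Then $k$ has order $t$.
We assume $k\le n$, which our final choice of $t$ ensures for large $n$.
Let $P=\Pr[\sum_{i\le m}\sigma_i\ge\tau m]$.
For small $\eps$ and $\delta$, we have $\tau<1$ and, using (F3),
\begin{equation}\label{eq:params}
\cosh\tau-1\le\Bigl(1+\frac\rho4\Bigr)\frac{\tau^2}{2},\qquad P\ge e^{-(1/2+\rho/8)\tau^2m}\ge10\delta,\qquad e^{-\rho\tau^2m/8}<\frac12 .
\end{equation}

\emph{The states.}
Split the clauses into $k$ blocks and the variables into $k$ further blocks, as evenly as possible.
A \emph{label} of a variable block assigns values in $\{-1,1\}$ to its variables.
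A label of a clause block chooses, separately for each of its clauses, a satisfying assignment of the three variables.
The states are the pairs $(v,\ell)$ of a block and one of its labels, and the prior is uniform.

Each occurrence of a variable in a clause is an \emph{edge} between the two blocks involved.
There are $3n$ edges, and each block meets at most a fraction $2\Delta/k$ of them.
For a label $\ell$ of an endpoint of $e$, let $\ell(e)\in\{-1,1\}$ be the value that it gives to that occurrence.

\emph{The voters.}
Let $n_0=(3n)^m4^k$.
There are three kinds of voters.
We describe the first two by random experiments, whose equally likely outcomes are listed equally often.
\begin{itemize}
\item There are $n_0$ \emph{test voters}.
For $i=1,\dots,m$, draw a uniform edge.
Let $e_i$ be this edge if it shares no block with $e_1,\dots,e_{i-1}$, and otherwise the first edge that shares none.
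At every step, at most a fraction $4\Delta m/k\le\rho$ of the edges is excluded.
Draw independent signs $\sigma_1,\dots,\sigma_m$.
Put $w(v,\ell)=\sigma_i\ell(e_i)$ if $v$ is an endpoint of some $e_i$, and $w(v,\ell)=0$ otherwise.
The utility is $(w-\tau m/k)/2$.
\item There are $4n_0$ \emph{balance voters}.
Draw a sign $\sigma_v$ for each of the $2k$ blocks, and let $\bar\sigma$ be their average.
The utility in state $(v,\ell)$ is $(\sigma_v-\bar\sigma)/2$.
\item There are $(3+2P)n_0$ voters with utility $-1$ in every state.
\end{itemize}
The majority threshold is $K=(4+P)n_0$, an integer.
The size of the instance and the time to build it are $2^{O(n/k+k\log n)}$.

\emph{Satisfiable formulas.}
Label all blocks according to a satisfying assignment, and let $p$ be uniform on these $2k$ states.
Every balance voter has expected gain $0$.
A test voter has $w(p)=\frac1k\sum_i\sigma_i\ell(e_i)$, so exactly a fraction $P$ of them have nonnegative gain.
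Thus $p$ obtains $K$ votes.
Since the prior has full support, $p$ can be induced with positive probability, and $\OPT(\W)>0$.

\emph{Unsatisfiable formulas.}
Fix any posterior $p$.
Write the mass of block $v$ as $\frac1{2k}+y_v$.
Draw a label for each block independently from $p$ conditioned on that block, using an arbitrary label if the mass is zero.
Let $s_e$ and $s'_e$ be the expected values of $\ell(e)$ at the clause end and at the variable end of $e$, and put $x_e=(s_e+s'_e)/2$.
Then $x_e^2\le|x_e|$, and $|x_e|$ is at most the probability that the two labels agree on $e$.
By (F1), every labeling disagrees on at least $6\rho n$ of the $3n$ edges.
So the average of $x_e^2$ is at most $1-2\rho$, and
\[
\E\,[\,x_{e_i}^2\mid e_1,\dots,e_{i-1}\,]\le1-\rho .
\]
For $|x|\le1$ we have $\cosh(\tau x)\le1+x^2(\cosh\tau-1)$.
Conditioning step by step and using~\eqref{eq:params}, we get
\[
\E\exp\Bigl(\tau\sum_i\sigma_ix_{e_i}\Bigr)\le\exp\bigl(m(1-\rho)(\cosh\tau-1)\bigr)\le e^{(1/2-3\rho/8)\tau^2m}.
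\]
By Markov's inequality and~\eqref{eq:params},
\begin{equation}\label{eq:tail}
\Pr\Bigl[\sum_i\sigma_ix_{e_i}\ge(1-\rho/8)\tau m\Bigr]\le e^{-(1/2+\rho/4)\tau^2m}<P/2 .
\end{equation}

A balance voter has expected gain $\frac12\sum_v\sigma_vy_v$.
Let $B$ be the fraction of balance voters whose gain is below $-\eps$.
For a test voter, let $v_i$ and $v'_i$ be the clause end and the variable end of $e_i$. Then
\[
w(p)=\frac1k\sum_i\sigma_ix_{e_i}+\sum_i\sigma_is_{e_i}y_{v_i}+\sum_i\sigma_is'_{e_i}y_{v'_i}.
\]
Condition on the edges.
Their endpoints are distinct, so by (F2) and symmetry each of the last two sums exceeds $2\eps$ with probability at most $2B$.
Suppose that neither does, and that the voter has gain at least $-\eps$.
Then $\sum_i\sigma_ix_{e_i}\ge\tau m-6\eps k=(1-\rho/8)\tau m$.
By~\eqref{eq:tail}, less than a fraction $4B+P/2$ of the test voters have gain at least $-\eps$.
In every profile of $B_\eps(p)$, the number of votes for $c_0$ is therefore less than
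\[
\bigl(4(1-B)+4B+P/2\bigr)n_0=K-Pn_0/2\le(1-\delta)K,
\]
where we used $P\ge10\delta$ and $K\le5n_0$.
Thus every $\eps$-persuasive scheme has $\W_\delta(\phi)=0$.

\emph{Running time.}
An algorithm as in the statement distinguishes the two cases.
Given $a$, choose $\eps$ and $\delta$ as sufficiently small negative powers of two, with $1/\eps^2$ of order $n^{a/(b+3)}$ and $\ln(1/\delta)$ of order $n^{(1-a)/(b+3)}$.
Then $t$ and $k$ have order $n^{1/(b+3)}$, and $L=2^{O(n/t)}$.
The original formula is decided in time
\[
2^{O(t^b+n/t^\vartheta)}=2^{O(n^{1-\vartheta/(b+3)})}.
\]
Since $n\le s\,\mathrm{polylog}(s)$, this contradicts SH.
\end{proof}

\end{document}
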